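\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}

\title[A hierarchy of multispecies $t$-PushTASEPs]
{A hierarchy of multispecies inhomogeneous $t$-PushTASEPs\\
from determinants of transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We introduce long-range Markov processes on an inhomogeneous ring in which
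$r$ particles are activated at once. The case $r=1$ is the $n$-species
$t$-PushTASEP. For every $r$ and for arbitrary site-dependent capacities, the
Markov matrix is obtained from the leading Taylor coefficient of an
$r\times r$ determinant of transfer matrices for the fundamental
representations of $U_t(\widehat{sl}_{n+1})$. The Baxter-type formulas of
Ayyer and Kuniba are the case $r=1$ with constant capacity. The processes
commute, and $n$ of their transitions produce an exact sample of the
stationary state. For capacity one and generic inhomogeneities, their
finite-range versions generate the whole algebra of transfer matrices.
\end{abstract}

\subjclass[2020]{60J27, 82B20, 82B23, 81R50}
\keywords{$t$-PushTASEP, multispecies, transfer matrix, fusion, Yang--Baxter equation}

\maketitle

\section{Introduction}

Exclusion processes with long-range jumps go back to Spitzer \cite{S70}.
In the PushTASEP, a particle landing on an occupied site may set the occupant
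in motion, so that one transition can relocate many particles. Multispecies
versions with a parameter $t$ have been studied by means of stochastic vertex
models \cite{BW22,ANP23} and Macdonald polynomials \cite{AMW24}.

Consider a ring of $L$ sites with inhomogeneities $x_1,\ldots,x_L$, carrying
$m_c\ge1$ particles of species $c$ for $0\le c\le n$. Species $0$ stands for a
vacancy, and $K_c=m_0+\cdots+m_{c-1}$. Let $T^k(z)$ be the transfer matrix
whose auxiliary space is the $k$th antisymmetric tensor representation of
$U_t(\widehat{sl}_{n+1})$. Ayyer and Kuniba \cite[Theorem 5.1]{AK25} proved
that the Markov matrix of the $t$-PushTASEP is
\begin{equation}\label{AK}
H_{\mathrm{PushTASEP}}
=\frac{1}{(1-t)\prod_{i=1}^n(1-t^{K_i})}
\sum_{k=0}^{n+1}(-1)^{k-1}\frac{dT^k(z)}{dz}\Big|_{z=0}
-\sum_{j=1}^L\frac1{x_j}\,\Id .
\end{equation}
In \cite{AK26} they extended this to the model with $l$ particles on every
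site, which is the most general result of this kind known to us. Both theorems
concern the first order in $z$.

We show that \eqref{AK} is the first of a sequence of formulas, one for each
order in $z$. For $1\le r\le L-1$ we define a process in which every set $J$
of $r$ sites rings at rate $\prod_{j\in J}x_j^{-1}$. The particles of $J$ then
circle the ring, pushing weaker particles, until $J$ is left with the $r$
weakest particles of the system. Theorem \ref{th:main} expresses its Markov
matrix $H_r$ as
\begin{multline}\label{main}
H_r=\frac{(-1)^r}{r!\,D_{\bm,r}}\,\frac{d^r}{dz^r}
\det_{0\le a,b<r}\left(\sum_{k=0}^{n+1}(-1)^k(k+b)^{\nu_a}\,t^{-a(k+b)}\,
T^k(t^{r-1-b}z)\right)\Bigg|_{z=0}\\
-e_r(x_1^{-1},\ldots,x_L^{-1})\,\Id .
\end{multline}
Here $e_r$ is the elementary symmetric polynomial, $\nu_a$ is $1$ if
$a\in\{K_1,\ldots,K_n\}$ and $0$ otherwise, $0^0=1$, and $D_{\bm,r}$ is the
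explicit product \eqref{D}. Theorem \ref{th:cap} establishes the same formula
when each site $j$ has its own capacity $l_j$. Taking $r=1$ and constant
capacity recovers the formulas of \cite{AK25,AK26}.

The method gives three further results.
\begin{itemize}
\item Stopping the circulation after $N$ laps defines Markov matrices
$H_{r,N}$, all of which lie in the commutative algebra generated by the
$T^k(z)$. Conversely, for capacity one and generic $x_j$, the matrices
$H_{1,1},\ldots,H_{L-1,1}$ generate this algebra (Theorem \ref{th:alg}).
\item One transition of each of $H_{K_1},\ldots,H_{K_n}$, in any order, takes
every configuration exactly to the stationary distribution
(Proposition \ref{pr:st}).
\item The models of \cite{AMW24,AK26} and of \cite{BW22,ANP23} belong to one
commuting one-parameter family (Sections \ref{ss:zeta} and \ref{ss:comp}).
Their commutativity was stated as an expectation in \cite[Section 1]{AK26}.
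\end{itemize}

The proofs in \cite{AK25,AK26} evaluate every off-diagonal matrix element.
We evaluate none. We expand the transfer matrices in the variables $z/x_j$ and
show that each coefficient is triangular and commutes with the corresponding
pushing operator. This reduces \eqref{main} to a comparison of diagonal
elements.

Several ingredients are borrowed. Fusion is due to \cite{KRS81}, and we use it
in the gauge of \cite{AK25}. Proposition \ref{pr:det} is a generating function
form of the Cherednik--Bazhanov--Reshetikhin formula \cite{C87,BR90}, and
belongs to the theory of the master $T$-operator \cite{AKLTZ13,Z12}. We give a
short proof in our conventions. In that theory, with a generic twist, special
values of the auxiliary parameters lead to Baxter's $Q$-operators, and this
guided our choice of the points $t^{-a}$. The lap operators below are
stochastic versions of translations in the extended affine Hecke algebra.
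Other commuting Markov chains, in discrete time, come from symmetric tensor
auxiliary spaces \cite{KMMO16,ANP23}. Proposition \ref{pr:st} follows the idea
of multiline queues \cite{FM07,M20,CMW22}, whose rows are known to be
interchangeable at $t=0$ \cite{AGS20}. To our knowledge, the formula
\eqref{main} for $r\ge2$ and the commuting family $H_{r,N}$ are new.

Section \ref{sec:model} defines the processes. Section \ref{sec:T} recalls the
transfer matrices and derives the determinant identity. Section \ref{sec:H}
proves \eqref{main}, and Section \ref{sec:FP} contains the further results.
Site-dependent capacities are treated in Section \ref{sec:cap}.

\section{Multispecies $t$-PushTASEP with $r$ bells}\label{sec:model}

\subsection{Travellers and laps}

Fix $0<t<1$ and $x_1,\ldots,x_L>0$. Let $\VV=\bigoplus_{c=0}^n\C\vv_c$, and
write $|\bs\rangle=\vv_{\sigma_1}\otimes\cdots\otimes\vv_{\sigma_L}$, with the
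sites labelled clockwise by $\Z_L$. We work in the sector $\mathbb V(\bm)$
spanned by the configurations with $m_c\ge1$ entries equal to $c$. Thus
$0=K_0<K_1<\cdots<K_{n+1}=L$. Vacancies count as particles, and a smaller
species is called weaker. The element $\langle\bs'|A|\bs\rangle$ is the weight
of the transition $\bs\to\bs'$. The bracket $[\,\cdot\,]$ is $1$ for a true
statement and $0$ for a false one.

Let $J\subset\Z_L$ have $r$ elements, $1\le r\le L-1$. Call the particles on
$J$ \emph{travellers} and the others \emph{residents}. They interact by the
following rule.
\begin{quote}
When a traveller meets a strictly weaker resident, the two are exchanged with
probability $1-t$, and the former resident travels on. In every other case the
traveller passes.
\end{quote}
In one \emph{step}, each traveller moves clockwise to the next site of $J$,
meeting the residents in between. Let $U_J$ be the stochastic matrix of a
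step. A \emph{lap} consists of $r$ steps, and its matrix is $Y_J=U_J^r$.
During a lap each traveller visits every site outside $J$ once and returns to
its starting point.

For any $J\subset\Z_L$, call an operator $A$ on $\mathbb V(\bm)$
\emph{$J$-monotone} if $\langle\bs'|A|\bs\rangle\ne0$ implies
\[
\sigma'_j\le\sigma_j\quad(j\in J),\qquad \sigma'_j\ge\sigma_j\quad(j\notin J).
\]
The sum of all entries is fixed in a sector. Hence an off-diagonal transition
of such an operator strictly lowers $\phi_J(\bs)=\sum_{j\in J}\sigma_j$. The
$J$-monotone operators form an algebra, on which each diagonal element is
multiplicative. Set
\[
\inv_J(\bs)=\#\{(j,i)\mid j\in J,\ i\notin J,\ \sigma_j>\sigma_i\},
\]
and call $\bs$ \emph{$J$-sorted} if $\inv_J(\bs)=0$.

\begin{lemma}\label{le:Y}
The matrix $Y_J$ is $J$-monotone, and
$\langle\bs|Y_J|\bs\rangle=t^{\inv_J(\bs)}$. The limit
$\Pi_J=Y_J^\infty=\lim_{N\to\infty}Y_J^N$ exists. It is stochastic and
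$J$-monotone, takes every configuration to $J$-sorted ones, and has diagonal
elements $[\bs\text{ is $J$-sorted}]$.
\end{lemma}

\begin{proof}
An exchange weakens a traveller and strengthens a resident. So $Y_J$ is
$J$-monotone, and a lap restores $\bs$ exactly when no exchange occurs. This
has probability $t^{\inv_J(\bs)}$. Sorted configurations are therefore
absorbing. From any other configuration, a lap lowers $\phi_J$ with
probability at least $1-t$, so absorption is certain.
\end{proof}

\subsection{Markov matrices}

With $x_J=\prod_{j\in J}x_j$, define
\begin{equation}\label{Hdef}
H_{r,N}=\sum_{|J|=r}\frac{Y_J^N-\Id}{x_J}\quad(N=1,2,\ldots,\infty),
\qquad H_r=H_{r,\infty}.
\end{equation}
These are Markov matrices of continuous-time processes.

For $r=1$, a traveller of species $h\ge1$ sees $K_h$ weaker residents. It is
eventually exchanged with the $(\ell+1)$th of them with probability
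$t^\ell(1-t)/(1-t^{K_h})$. The cascade ends when the traveller is a vacancy.
Hence $H_1=H_{\mathrm{PushTASEP}}$ as defined in \cite{AMW24,AK25}.

For $r=L-1$, the single resident site $j$ is visited by the travellers from
$j-1,j-2,\ldots$ in turn. So $x_1\cdots x_LH_{L-1}$ is the mirror image of
$H_1$, with the order of the species reversed and with rates $x_j$ in place of
$1/x_j$.

\begin{example}\label{ex:H}
Let $\bm=(1,2,1)$ and $[k]_t=(1-t^k)/(1-t)$. Then
\begin{align*}
H_2|0121\rangle={}&
\frac{|1102\rangle+t[2]_t\bigl(|1012\rangle+|2101\rangle\bigr)+t^3|2011\rangle}{[2]_t[3]_t\,x_2x_3}
+\frac{|0112\rangle+t|0211\rangle}{[2]_t\,x_1x_3}\\
&+\frac{|2110\rangle+t[2]_t\bigl(|1210\rangle+|2101\rangle\bigr)+t^3|1201\rangle}{[2]_t[3]_t\,x_3x_4}
+\frac{|1120\rangle+t|1021\rangle}{[2]_t\,x_2x_4}\\
&-\Bigl(\frac1{x_2x_3}+\frac1{x_1x_3}+\frac1{x_3x_4}+\frac1{x_2x_4}\Bigr)|0121\rangle .
\end{align*}
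\end{example}

\section{Transfer matrix $T^k(z)$}\label{sec:T}

\subsection{Definition}

Define $S(z)\in\mathrm{End}(\VV\otimes\VV)$ by
\begin{align*}
S(z)\,\vv_i\otimes\vv_i&=(1-tz)\,\vv_i\otimes\vv_i,\\
S(z)\,\vv_i\otimes\vv_j&=(1-z)t^{[i>j]}\,\vv_i\otimes\vv_j
+(1-t)z^{[i<j]}\,\vv_j\otimes\vv_i\qquad(i\ne j).
\end{align*}
Let $P$ be the transposition, and let $V^k\subset\VV^{\otimes k}$ be the space
of antisymmetric tensors. One checks directly that
\begin{equation}\label{special}
S(1)=(1-t)P,\qquad \mathrm{Im}\,S(t^{-1})=V^2 .
\end{equation}

We quote three facts from \cite[Sections 3 and 4]{AK25}. First, for
$1\le k\le n+1$ the operator
\begin{equation}\label{fus}
\prod_{a=1}^{k-1}(1-t^{-a}z)^{-1}\;
S_{1,k+1}(z)S_{2,k+1}(t^{-1}z)\cdots S_{k,k+1}(t^{1-k}z)
\end{equation}
preserves $V^k\otimes\VV$. We denote its restriction by $S^k(z)$ and put
$S^0(z)=1-z$.

Second, $V^k$ has a basis $v_{\mathbf a}$ labelled by the arrays
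$\mathbf a=(a_0,\ldots,a_n)\in\{0,1\}^{n+1}$ with sum $k$, with the following
property \cite[Theorem 3.1]{AK25}. The coefficient of
$v_{\mathbf a}\otimes\vv_b$ in $S^k(z)(v_{\mathbf i}\otimes\vv_j)$ is zero
unless $\mathbf a+\mathbf e_b=\mathbf i+\mathbf e_j$, where the $\mathbf e_c$
are the unit vectors. In that case it equals
\begin{equation}\label{wt}
t^{a_{j+1}+\cdots+a_n}\times
\begin{cases}
1-t^{a_j}z & (b=j),\\
\pm(1-t) & (b>j),\\
\pm(1-t)z & (b<j).
\end{cases}
\end{equation}
The signs will play no role. For $\xi=(\xi_1,\ldots,\xi_L)$ set
\[
T^k(\xi)=\mathrm{Tr}_{V^k}\bigl(S^k_{0,L}(\xi_L)\cdots S^k_{0,1}(\xi_1)\bigr),
\qquad T^k(z)=T^k(z/x_1,\ldots,z/x_L),
\]
where $0$ labels the auxiliary space $V^k$. These operators preserve
$\mathbb V(\bm)$, on which
\begin{equation}\label{ends}
T^0(\xi)=\prod_{j}(1-\xi_j),\qquad
T^{n+1}(\xi)=t^{K_1+\cdots+K_n}\prod_j(1-t\xi_j).
\end{equation}

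Third, the Yang--Baxter equation
$S^k_{0,1}(u)S^k_{0,2}(uv)S_{1,2}(v)=S_{1,2}(v)S^k_{0,2}(uv)S^k_{0,1}(u)$
holds, and
\begin{equation}\label{comm}
[T^k(u\xi),T^{k'}(v\xi)]=0\qquad(u,v\in\C,\ 0\le k,k'\le n+1).
\end{equation}
Let $\mathcal B\subset\mathrm{End}\,\mathbb V(\bm)$ be the commutative algebra
generated by the coefficients of the polynomials $T^k(z)$.

Write $\check S_i(z)=P_{i,i+1}S_{i,i+1}(z)$, let $s_i$ transpose $i$ and
$i+1$, and let
$\mathcal C|\bs\rangle=|\sigma_L,\sigma_1,\ldots,\sigma_{L-1}\rangle$. The
cyclicity of the trace and the Yang--Baxter equation give
\begin{align}
\mathcal C\,T^k(\xi)&=T^k(\xi_L,\xi_1,\ldots,\xi_{L-1})\,\mathcal C,\label{cyc}\\
\check S_i(\xi_{i+1}/\xi_i)\,T^k(\xi)&=T^k(s_i\xi)\,\check S_i(\xi_{i+1}/\xi_i)
\qquad(i\in\Z_L).\label{exch}
\end{align}

\subsection{Expansion in the inhomogeneities}

By \eqref{wt}, $T^k(\xi)$ has degree at most one in each $\xi_j$. With
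$\xi_J=\prod_{j\in J}\xi_j$, we can therefore write
\[
T^k(\xi)=\sum_{J\subset\Z_L}(-1)^{|J|}\xi_J\,W_J^k,\qquad
E(\xi;\zeta)=\sum_{k=0}^{n+1}(-\zeta)^kT^k(\xi),\qquad
E_J(\zeta)=\sum_{k=0}^{n+1}(-\zeta)^kW_J^k .
\]
Put $R_i=\check S_i(0)$. The \emph{$J$-content} of $\bs$ is the array
$\kappa=(\kappa_0,\ldots,\kappa_n)$ with
$\kappa_c=\#\{j\in J\mid\sigma_j=c\}$.

\begin{lemma}\label{le:E}
\begin{enumerate}
\item For fixed $J$, the operators $W^0_J,\ldots,W_J^{n+1}$ commute.
\item We have $\mathcal CW^k_J=W^k_{J+1}\mathcal C$. If $i\in J$ and
$i+1\notin J$, then $R_iW^k_J=W^k_{s_iJ}R_i$.
\item $E_J(\zeta)$ is $J$-monotone. Its diagonal element at a configuration of
$J$-content $\kappa$ is
\begin{equation}\label{chi}
\chi_\kappa(\zeta)=\prod_{c=0}^n(1-\zeta t^{K_c+\kappa_c}).
\end{equation}
\item The polynomial $\chi_\kappa$ determines $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
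(1) Take the coefficient of $\xi_J^2$ in \eqref{comm} with $u=v=1$.

(2) Compare the coefficients of $\xi_J$ in \eqref{cyc}, and in \eqref{exch}
with $\xi_{i+1}=0$.

(3) In $W_J^k$, a site in $J$ carries the coefficient of $-z$ in \eqref{wt},
which vanishes for $b>j$. Any other site carries the constant term, which
vanishes for $b<j$. This proves monotonicity. In a diagonal element the
auxiliary label $\mathbf a$ is constant around the ring. A site of species $c$
then contributes $t^{a_{c+1}+\cdots+a_n}$, with an extra factor $t^{a_c}$ if it
lies in $J$. The product is $\prod_ct^{a_c(K_c+\kappa_c)}$. Multiplying by
$(-\zeta)^{a_0+\cdots+a_n}$ and summing over $\mathbf a$ gives \eqref{chi}.

(4) The zeros of $\chi_\kappa$ give the multiset of the numbers
$K_c+\kappa_c$. These numbers increase weakly with $c$, because
$K_c+\kappa_c\le K_{c+1}$.
\end{proof}

\subsection{A determinant identity}

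\begin{lemma}\label{le:fus}
On each hyperplane $\xi_j=1$ one has
$T^0(\xi/t)E(\xi;\zeta)=-\zeta\,T^1(\xi)E(\xi/t;\zeta)$.
\end{lemma}

\begin{proof}
By \eqref{ends}, $T^0(\xi)$ and $T^{n+1}(\xi/t)$ vanish on the hyperplane. It
remains to prove there that
\begin{equation}\label{TT}
T^1(\xi)T^{k-1}(\xi/t)=T^0(\xi/t)T^k(\xi)\qquad(1\le k\le n+1).
\end{equation}
This is clear for $k=1$, so let $k\ge2$. Label the auxiliary tensor factors by
$\bar1,\ldots,\bar k$. The left side is the trace over $\VV\otimes V^{k-1}$ of
$X_L\cdots X_1$, where
$X_i=S_{\bar1,i}(\xi_i)\,S^{k-1}_{\bar2\cdots\bar k,i}(\xi_i/t)$. By
\eqref{fus}, $X_i$ preserves the auxiliary subspace $V^k$ and acts on it as
$(1-\xi_i/t)S^k(\xi_i)$. So this subspace contributes the right side of
\eqref{TT}.

The image of $S^{k-1}_{\bar2\cdots\bar k,j}(t^{-1})$ is antisymmetric in
$\bar2,\ldots,\bar k$. It is also antisymmetric in $\bar2$ and $j$, by
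\eqref{special} applied to the leftmost factor of \eqref{fus}. Hence it is
antisymmetric in $\bar2,\ldots,\bar k,j$. Since
$S_{\bar1,j}(1)=(1-t)P_{\bar1,j}$, the image of $X_j$ is antisymmetric in
$\bar1,\ldots,\bar k$. Thus $X_j$ induces zero on the auxiliary quotient
$(\VV\otimes V^{k-1})/V^k$, which therefore contributes nothing to the trace.
\end{proof}

\begin{proposition}\label{pr:det}
Let $s\ge1$ and $\Delta=\prod_{0\le a<a'<s}(\zeta_{a'}-\zeta_a)$. Then
\begin{equation}\label{det}
\det_{0\le a,b<s}\bigl(\zeta_a^b\,E(t^{s-1-b}\xi;\zeta_a)\bigr)
=\Delta\prod_{c=1}^{s-1}T^0(t^c\xi)
\sum_{J\subset\Z_L}(-1)^{|J|}\xi_J\prod_{a=0}^{s-1}E_J(\zeta_a).
\end{equation}
\end{proposition}

\begin{proof}
The entries commute by \eqref{comm}. Fix $j$ and $0\le b\le s-2$, and put
$\eta=t^{s-1-b}\xi$. On the hyperplane $\eta_j=1$, Lemma \ref{le:fus} says that
$T^0(\eta/t)$ times column $b$ equals $-T^1(\eta)$ times column $b+1$. The
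operator $T^1(\eta)$ commutes with all entries, and the scalar $T^0(\eta/t)$ is
not identically zero on the hyperplane. So the determinant vanishes there.

It follows that the determinant is divisible by
$\prod_{c=1}^{s-1}T^0(t^c\xi)=\prod_{c=1}^{s-1}\prod_j(1-t^c\xi_j)$. It has
degree at most $s$ in each $\xi_j$, so the quotient has the form
$\sum_J(-1)^{|J|}\xi_JA_J$. To find $A_J$, set $\xi_j=0$ for $j\notin J$ and
take the coefficient of $\xi_J^s$. This gives
\[
(-1)^{s|J|}t^{|J|s(s-1)/2}\det\bigl(\zeta_a^bE_J(\zeta_a)\bigr)
=(-1)^{s|J|}t^{|J|s(s-1)/2}A_J .
\]
By the Vandermonde formula, $A_J=\Delta\prod_aE_J(\zeta_a)$.
\end{proof}

\section{$H_r$ from transfer matrices}\label{sec:H}

Recall that $\nu_a=[a\in\{K_1,\ldots,K_n\}]$. Define
\begin{equation}\label{M}
M_{ab}(z)=\sum_{k=0}^{n+1}(-1)^k(k+b)^{\nu_a}t^{-a(k+b)}T^k(t^{r-1-b}z)
\qquad(0\le a,b<r)
\end{equation}
and the nonzero constant
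\begin{equation}\label{D}
D_{\bm,r}=\prod_{0\le a<a'<r}(t^{-a'}-t^{-a})\;
\prod_{a=0}^{r-1}\Biggl((-1)^{\nu_a}(1-t^{r-a})
\prod_{\substack{1\le i\le n\\K_i\ne a}}(1-t^{K_i-a})\Biggr).
\end{equation}

\begin{theorem}\label{th:main}
For $1\le r\le L-1$, the following holds on $\mathbb V(\bm)$:
\begin{equation}\label{HH}
\det\bigl(M_{ab}(z)\bigr)
=(-z)^rD_{\bm,r}\bigl(H_r+e_r(x_1^{-1},\ldots,x_L^{-1})\,\Id\bigr)+O(z^{r+1}).
\end{equation}
In particular, $H_r$ is given by \eqref{main}.
\end{theorem}

For $r=1$ we have $M_{00}=\sum_k(-1)^kT^k(z)$ and
$D_{\bm,1}=(1-t)\prod_{i=1}^n(1-t^{K_i})$, so that \eqref{HH} gives \eqref{AK}.

\begin{example}
Take $\bm=(1,2,1)$ and $r=2$, as in Example \ref{ex:H}. Then $\nu_0=0$,
$\nu_1=1$ and $D_{\bm,2}=-t^{-1}(1-t)^3(1-t^2)^2(1-t^3)$. The proof will show
that the coefficient of $z^2/x_J$ in the determinant is
$(t^{-1}-1)\,t^{-1}E_J'(t^{-1})E_J(1)$. For $J=\{2,3\}$, the transfer matrix
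elements listed in \cite[Section 4.2]{AK25} give
\[
\frac{E_J(1)|0121\rangle}{(1-t)^3}
=|1102\rangle+t[2]_t|2101\rangle-(1-t)|1012\rangle-t|2011\rangle+[4]_t|1021\rangle .
\]
This vector has negative terms, and its last term is not $J$-sorted. Up to a
common factor, $E'_J(t^{-1})$ fixes the first four terms and replaces the last
by $(1+t^2)(|1012\rangle+t|2011\rangle)$. The result is the numerator of the
first fraction in Example \ref{ex:H}.
\end{example}

We prove Theorem \ref{th:main} in three stages.

\subsection{Laps commute with $E_J(\zeta)$}

\begin{lemma}\label{le:comm}
For $1\le|J|\le L-1$, the matrices $U_J$, $Y_J$ and $\Pi_J$ commute with
$E_J(\zeta)$.
\end{lemma}

\begin{proof}
On the sites $(i,i+1)$, the matrix $R_i$ acts by
\begin{equation}\label{R}
\vv_h\otimes\vv_c\longmapsto
t^{[h>c]}\,\vv_c\otimes\vv_h+[h>c](1-t)\,\vv_h\otimes\vv_c .
\end{equation}
It thus lets a traveller at $i$ meet a resident at $i+1$, and leaves the
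traveller at $i+1$ and the resident at $i$.

For each $j\in J$, let $j'$ be the next site of $J$, with $j<j'\le j+L$, and
apply $R_j,R_{j+1},\ldots,R_{j'-2}$ in this order. Let $B$ be the product of
all these factors. After $B$, the traveller from $j$ stands at $j'-1$, and each
resident stands one site behind its original position. Hence
$U_J=\mathcal CB$.

Whenever a factor $R_i$ is applied, the current set of traveller positions
contains $i$ and not $i+1$. So Lemma \ref{le:E}(2) gives
$BE_J(\zeta)=E_{J-1}(\zeta)B$, and then $U_JE_J(\zeta)=E_J(\zeta)U_J$. Now take
powers and pass to the limit.
\end{proof}

\subsection{Reduction to diagonal elements}

\begin{lemma}\label{le:rigid}
Let $J\subset\Z_L$. A $J$-monotone operator that commutes with $E_J(\zeta)$ for
all $\zeta$ is determined by its diagonal elements.
\end{lemma}

\begin{proof}
Suppose that $A\ne0$ is such an operator with zero diagonal. Choose a nonzero
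element $\langle\bs'|A|\bs\rangle$ for which the positive number
$\phi_J(\bs)-\phi_J(\bs')$ is smallest. The $J$-contents $\kappa$ and $\kappa'$
of $\bs$ and $\bs'$ are different. Off-diagonal transitions of $E_J(\zeta)$
strictly lower $\phi_J$, so by minimality they do not contribute to
$\langle\bs'|[E_J(\zeta),A]|\bs\rangle$. Therefore
\[
0=\langle\bs'|[E_J(\zeta),A]|\bs\rangle
=\bigl(\chi_{\kappa'}(\zeta)-\chi_\kappa(\zeta)\bigr)\langle\bs'|A|\bs\rangle ,
\]
which contradicts Lemma \ref{le:E}(4).
\end{proof}

\subsection{Selection of the sorted configurations}

Let $\vartheta=\zeta\,d/d\zeta$ and
$\Phi(\zeta)=(1-\zeta t^r)\prod_{i=1}^n(1-\zeta t^{K_i})$. For $0\le a<r$, the
polynomial $\Phi$ vanishes at $t^{-a}$ to order exactly $\nu_a$, and
$(\vartheta^{\nu_a}\Phi)(t^{-a})$ is the $a$th factor of the second product in
\eqref{D}. For $\mu=(\mu_0,\ldots,\mu_{r-1})$ with $0\le\mu_a\le\nu_a$, put
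\[
F_J^\mu=\prod_{a=0}^{r-1}(\vartheta^{\mu_a}E_J)(t^{-a}).
\]

\begin{proposition}\label{pr:F}
Let $|J|\le r$. Then $F_J^\mu=0$ unless $|J|=r$ and $\mu=\nu$. In that case
\[
F_J^\nu=\prod_{a=0}^{r-1}(\vartheta^{\nu_a}\Phi)(t^{-a})\cdot\Pi_J .
\]
\end{proposition}

\begin{proof}
All operators involved are $J$-monotone and commute with $E_J(\zeta)$. By
Lemma \ref{le:rigid} it suffices to compare diagonal elements. At a
configuration $\bs$ of $J$-content $\kappa$, the diagonal element of $F_J^\mu$
is $\prod_a(\vartheta^{\mu_a}\chi_\kappa)(t^{-a})$.

Let $p$ be the least species with $\kappa_p<m_p$, which exists since $|J|<L$.
Put $b=K_p+\kappa_p=\kappa_0+\cdots+\kappa_p$. Then $b\le|J|\le r$, and $b=r$
holds if and only if $|J|=r$ and $\bs$ is $J$-sorted.

Suppose $b<r$. The factor $c=p$ of \eqref{chi} is $1-\zeta t^b$. If $\nu_b=1$,
then $K_p\le b<K_{p+1}$ forces $b=K_p$ with $p\ge1$, and the factor $c=p-1$ is
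also $1-\zeta t^b$. So $\chi_\kappa$ vanishes at $t^{-b}$ to order greater than
$\nu_b$, and the diagonal element is zero.

Suppose $b=r$. The exponents $K_c+\kappa_c$ are then
$K_1,\ldots,K_p,r,K_{p+1},\ldots,K_n$, so $\chi_\kappa=\Phi$. The diagonal
element is $\prod_a(\vartheta^{\mu_a}\Phi)(t^{-a})$, which is zero unless
$\mu=\nu$. In both cases the result agrees with Lemma \ref{le:Y}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
In \eqref{det} take $s=r$ and $\xi_j=z/x_j$. Apply
$\prod_a(\zeta_a\partial_{\zeta_a})^{\nu_a}$ and then set $\zeta_a=t^{-a}$.
The variable $\zeta_a$ occurs only in row $a$, so the left side becomes
$\det(M_{ab}(z))$. By the Leibniz rule, the right side becomes
\[
(1+O(z))\sum_{\mu\le\nu}\Delta^{(\nu-\mu)}\sum_J\frac{(-z)^{|J|}}{x_J}F_J^\mu ,
\]
where $\Delta^{(\nu-\mu)}$ is the corresponding derivative of $\Delta$ at
$\zeta_a=t^{-a}$. By Proposition \ref{pr:F}, only the terms with $|J|=r$ and
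$\mu=\nu$ survive modulo $z^{r+1}$. Their sum is
$(-z)^rD_{\bm,r}\sum_{|J|=r}\Pi_J/x_J$, and \eqref{HH} follows from
\eqref{Hdef}.
\end{proof}

\section{Further properties of the hierarchy}\label{sec:FP}

\subsection{The algebra generated by the Markov matrices}

\begin{theorem}\label{th:alg}
\begin{enumerate}
\item Every $H_{r,N}$, with $1\le r\le L-1$ and $1\le N\le\infty$, belongs to
$\mathcal B$. In particular these Markov matrices commute with each other and
with all $T^k(z)$.
\item For $(x_1,\ldots,x_L)$ outside a proper algebraic subset,
$H_{1,1},\ldots,H_{L-1,1}$ generate $\mathcal B$. Moreover $\mathcal B$ is then
diagonalizable with simple joint spectrum.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The number $\inv_J(\bs)=\sum_{c>c'}\kappa_c(m_{c'}-\kappa_{c'})$ depends
only on the $J$-content $\kappa$. By Lemma \ref{le:E}(4), the diagonal elements
of $W_J^1,\ldots,W_J^{n+1}$ separate the finitely many contents. Interpolation
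gives a polynomial $f$, depending on $\bm,t,r,N$ but not on $J$, such that
$f(W_J^1,\ldots,W_J^{n+1})$ has the same diagonal as $Y_J^N$ whenever $|J|=r$.
By Lemmas \ref{le:comm} and \ref{le:rigid},
\begin{equation}\label{Yf}
Y_J^N=f(W_J^1,\ldots,W_J^{n+1}).
\end{equation}
Now put $\xi_j=z/x_j$ in \eqref{det}, divide by the scalar prefactor, and
extract coefficients in $z$ and the $\zeta_a$. This shows that
$\sum_{|J|=r}W_J^{k_1}\cdots W_J^{k_s}/x_J\in\mathcal B$ for all
$k_1,\ldots,k_s$. Hence $H_{r,N}\in\mathcal B$.

(2) Let $I_r=\{1,\ldots,r\}$. Since $Y_{I_r}$ is $I_r$-monotone, it is
triangular for the lexicographic order on configurations. Its diagonal
elements are $t^{\inv_{I_r}(\bs)}$. A direct count gives
\[
\inv_{I_r}(\bs)-\inv_{I_{r-1}}(\bs)+r-1
=K_{\sigma_r}+\#\{i<r\mid\sigma_i=\sigma_r\}.
\]
The right side lies in the interval $[K_{\sigma_r},K_{\sigma_r+1})$, so it
determines $\sigma_r$. Thus the diagonals of $Y_{I_1},\ldots,Y_{I_{L-1}}$
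separate the configurations, and some combination $\sum_r\gamma_rY_{I_r}$ has
distinct eigenvalues.

Put $A(x)=\sum_r\gamma_r\,x_{I_r}\sum_{|J|=r}Y_J/x_J$. It lies in the unital
algebra $\mathcal B'\subset\mathcal B$ generated by the $H_{r,1}$. For
$x_j=\varepsilon^{-j}$ it tends to $\sum_r\gamma_rY_{I_r}$ as
$\varepsilon\to0$. So the discriminant of its characteristic polynomial is a
nonzero rational function of $x$. Where this function does not vanish, the
centralizer of $A(x)$ is $\C[A(x)]$. Since $\mathcal B$ is commutative, we get
$\mathcal B\subset\C[A(x)]\subset\mathcal B'$.
\end{proof}

For instance, $\alpha H_1+\beta H_{L-1}$ with $\alpha,\beta\ge0$ is an
integrable process with pushes in both directions.

\subsection{Stationary state}

Let $G_r=\Id+H_r/e_r(x_1^{-1},\ldots,x_L^{-1})$. This stochastic matrix picks
an $r$-element set $J$ with probability proportional to $1/x_J$ and applies
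$\Pi_J$.

\begin{proposition}\label{pr:st}
The product of $G_{K_1},\ldots,G_{K_n}$, in any order, has all its columns
equal to one probability vector $|\overline{\mathbb P}\rangle$. This vector is
an eigenvector of every $T^k(z)$ and is stationary for every $H_{r,N}$.
\end{proposition}

\begin{proof}
The order is irrelevant by Theorem \ref{th:alg}, so we apply
$G_{K_n},\ldots,G_{K_1}$ in turn. Let $\bs^{\ge c}$ be obtained from $\bs$ by
replacing all species below $c$ by $0$. An exchange between two such species
does not affect $\bs^{\ge c}$. Hence, for given $J$, the law of $\bs^{\ge c}$
after $\Pi_J$ depends only on $\bs^{\ge c}$ before it.

Suppose that, just before $G_{K_c}$, the law of $\bs^{\ge c+1}$ does not depend
on the initial configuration. This is trivially so for $c=n$. The set $J$ is
chosen independently, so the same is true of the joint law of $J$ and the new
$\bs^{\ge c+1}$. These two determine the new $\bs^{\ge c}$, because the species
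below $c$ now occupy exactly $J$. By induction, the final law of
$\bs^{\ge1}=\bs$ does not depend on the initial configuration.

The product thus has rank one. It commutes with $\mathcal B$, so its image is
spanned by a joint eigenvector. The eigenvalue of $H_{r,N}$ is zero because its
columns sum to zero.
\end{proof}

\subsection{A one-parameter family at first order}\label{ss:zeta}

For $0<\zeta<1$, consider the Markov matrix
\[
H(\zeta)=\sum_{N\ge1}(1-\zeta)\zeta^{N-1}H_{1,N}
=\sum_{j=1}^L\frac1{x_j}\,\frac{Y_{\{j\}}-\Id}{\Id-\zeta Y_{\{j\}}} .
\]
In this process the traveller stops with probability $1-\zeta$ at the end of
each lap. It tends to $H_1$ as $\zeta\to1$. The off-diagonal elements of the sum
on the left of \eqref{zeta} below were computed in \cite[Section 5]{AK25}. The
next statement gives them a stochastic meaning.

\begin{proposition}\label{pr:zeta}
For $0<\zeta<1$,
\begin{equation}\label{zeta}
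\sum_{k=0}^{n+1}(-1)^{k-1}\zeta^k\frac{dT^k(z)}{dz}\Big|_{z=0}
=\prod_{i=1}^n(1-\zeta t^{K_i})
\Bigl((1-t)\zeta H(\zeta)+(1-\zeta t)\sum_{j=1}^L\frac1{x_j}\,\Id\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The left side is $\sum_jE_{\{j\}}(\zeta)/x_j$. The diagonal elements of
$Y=Y_{\{j\}}$ are $t^{K_{\sigma_j}}$. So \eqref{chi} and Lemma \ref{le:rigid}
give
\[
E_{\{j\}}(\zeta)=\prod_{i=0}^n(1-\zeta t^{K_i})\,\frac{1-\zeta tY}{1-\zeta Y}.
\]
Now use $K_0=0$ and the identity
$(1-\zeta)(1-\zeta tY)=(1-\zeta t)(1-\zeta Y)+(1-t)\zeta(Y-1)$.
\end{proof}

\section{Site-dependent capacities}\label{sec:cap}

\subsection{Definition of the processes}

Let site $j$ hold $l_j\ge1$ unordered particles, vacancies included. Write
$\bl=(l_1,\ldots,l_L)$ and $\tilde L=l_1+\cdots+l_L=m_0+\cdots+m_n$, and denote
the sector by $\mathbb V_{\bl}(\bm)$. For a multiset with multiplicities
$\rho=(\rho_0,\ldots,\rho_n)$, put $\rho_{<c}=\rho_0+\cdots+\rho_{c-1}$ and
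$|\rho|=\rho_0+\cdots+\rho_n$.

Fix $1\le r\le\tilde L-1$ and $1\le N\le\infty$. Each array
$\br=(r_1,\ldots,r_L)$ with $0\le r_j\le l_j$ and sum $r$ rings at rate
\begin{equation}\label{rate}
\prod_{j=1}^Lx_j^{-r_j}\,e_{r_j}(1,t,\ldots,t^{l_j-1}).
\end{equation}
The following then takes place.
\begin{enumerate}
\item From each site $j$, $r_j$ travellers are drawn one at a time. If $\rho$
is what remains at the site, species $c$ is drawn with probability
$t^{\rho_{<c}}(1-t^{\rho_c})/(1-t^{|\rho|})$. The travellers line up on the
clockwise side of the site, with the first one drawn in front.
\item The travellers make $N$ laps as in Section \ref{sec:model}, their $r$
places playing the role of $J$. When a traveller of species $h$ crosses a site
with residents $\rho$, it is exchanged with a resident of species $c<h$ with
probability $t^{\rho_{<c}}(1-t^{\rho_c})$. It passes with the remaining
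probability $t^{\rho_{<h}}$.
\item Each traveller is put back into the site where its laps began.
\end{enumerate}
Let $H^{\bl}_{r,N}$ be the Markov matrix, and put
$H^{\bl}_r=H^{\bl}_{r,\infty}$.

\subsection{Markov matrices from fused transfer matrices}

We use symmetric fusion in its probabilistic form; cf.\ \cite{KRS81,BW22}.
Replace site $j$ by a block of $l_j$ consecutive sites of capacity one, with
inhomogeneities $x_j,t^{-1}x_j,\ldots,t^{1-l_j}x_j$ in clockwise order. A tilde
marks objects on this ring of length $\tilde L$. Let
$\mathsf p:\tilde{\mathbb V}(\bm)\to\mathbb V_{\bl}(\bm)$ forget the order
inside each block.

By \eqref{special}, $\ker\mathsf p$ is the sum of the images of
$\check S_i(t^{-1})$ over the bonds $(i,i+1)$ inside blocks. On such a bond
$\xi_{i+1}=t\xi_i$, so \eqref{exch} applied to $s_i\xi$ reads
\[
\tilde T^k(\xi)\,\check S_i(t^{-1})=\check S_i(t^{-1})\,\tilde T^k(s_i\xi).
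\]
Hence $\tilde T^k(z)$ preserves $\ker\mathsf p$. The induced operator
$T^k_{\bl}(z)$ on $\mathbb V_{\bl}(\bm)$ is the fused transfer matrix.

\begin{theorem}\label{th:cap}
For all capacities $\bl$ and all $1\le r\le\tilde L-1$, the formulas
\eqref{main} and \eqref{HH} hold for $H^{\bl}_r$, with $T^k$ replaced by
$T^k_{\bl}$ and with $e_r$ evaluated at the $\tilde L$ numbers $t^p/x_j$,
$0\le p<l_j$. Theorem \ref{th:alg}\textup{(1)} and Proposition \ref{pr:st} hold
for $H^{\bl}_{r,N}$ with the same replacements.
\end{theorem}

The determinant in \eqref{HH} is $O(z^r)$. So the formulas are unaffected if
all $T^k_{\bl}(z)$ are multiplied by one scalar function equal to $1$ at $z=0$,
as is usual in fusion.

\begin{proof}
By Theorem \ref{th:alg}(1), $\tilde H_{r,N}$ preserves $\ker\mathsf p$. It
suffices to show that it induces $H^{\bl}_{r,N}$, since all the assertions then
pass to the quotient.

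Define a stochastic map $\iota:\mathbb V_{\bl}(\bm)\to\tilde{\mathbb V}(\bm)$ by
drawing all particles of each site according to rule (1), and filling the block
from its last position to its first. Then $\mathsf p\iota=\Id$, so the induced
operator is $\mathsf p\tilde H_{r,N}\iota$. Under $\iota$, a word $w$ in a block
has probability proportional to $t^{\#\{i<i'\mid w_i<w_{i'}\}}$. By \eqref{R},
$R_i$ fixes $\vv_h\otimes\vv_c+t\,\vv_c\otimes\vv_h$ for $h>c$. Therefore
\[
R_i\,\iota=\iota,\qquad \mathsf p\,R_i=\mathsf p
\]
for every bond inside a block.

If such a bond has $i\in J$ and $i+1\notin J$, then \eqref{Yf} and
Lemma \ref{le:E}(2) give $R_i\tilde Y_J^N=\tilde Y_{s_iJ}^NR_i$. It follows that
$\mathsf p\tilde Y_J^N\iota=\mathsf p\tilde Y_{s_iJ}^N\iota$. So this operator
depends only on the numbers $r_j$ of elements of $J$ in the blocks. The sum of
$1/\tilde x_J$ over all $J$ with given $\br$ is \eqref{rate}.

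We may therefore take for $J$ the last $r_j$ positions of each block. Then
$\iota$ selects the travellers by rule (1), and $\mathsf p$ carries out rule
(3). Consider a traveller of species $h$ crossing a word of residents with
multiplicities $\rho$. For $c\le h$, it emerges with species at least $c$
exactly when it passes every resident weaker than $c$. This has probability
$t^{\rho_{<c}}$, whatever the order of the word. The outgoing species
determines the new multiplicities, and taking differences in $c$ gives rule
(2). Thus $\mathsf p\tilde H_{r,N}\iota=H^{\bl}_{r,N}$.
\end{proof}

\subsection{Comparison with earlier models}\label{ss:comp}

Let $r=1$ and $l_1=\cdots=l_L=l$, and divide all rates by $[l]_t$, so that site
$j$ rings at rate $1/x_j$. The species of the traveller only decreases. The
probability of a transition of $H_1^{\bl}$ therefore factorizes over the
species. Summing over complete laps gives the following factors.
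\begin{itemize}
\item A species $h\ge1$ that changes site contributes
$(1-t^{u})t^{\ell}/(1-t^{K_h})$. Here $u$ is its multiplicity at the site it
leaves, and $\ell$ counts the weaker particles from that site, included, to its
destination, excluded.
\item A species $h\ge1$ that does not change site may have been picked up and
returned, at the site where the cascade passes below the level $h$. If its
multiplicity there is $u$, it contributes
$1+t^{K_h}(1-t^u)/(1-t^{K_h})=(1-t^{K_h+u})/(1-t^{K_h})$.
\item Species $0$ contributes $(1-t^u)/(1-t^l)$, where $u$ is its multiplicity
at the site where it is picked up.
\end{itemize}
These are the rates of \cite[Section 2.2]{AK26}. Theorem \ref{th:cap} then
reduces to the Baxter-type formula of that paper, with the denominator
$(1-t^l)\prod_{i=1}^n(1-t^{K_i})$.

Finally, consider
$H^{\bl}(\zeta)=\sum_{N\ge1}(1-\zeta)\zeta^{N-1}H^{\bl}_{1,N}$ at $\zeta=t$. A
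traveller completing a lap now stops with probability $1-t$, just as if the
place it had left held an ordinary vacancy. In other words, the activated
particle leaves a vacancy behind, its site of origin is crossed by rule (2)
like any other site, and the cascade ends once a vacancy is filled. In our
notation this is the pushing rule of \cite[Section 12.5]{BW22}, studied on the
ring in \cite[Section 6]{ANP23}. By Theorem \ref{th:cap}, $H^{\bl}(t)$ commutes
with $H^{\bl}_1$ and with all $T^k_{\bl}(z)$, as was expected in \cite{AK26}.
Passing to the quotient in \eqref{zeta} gives a Baxter-type formula for it as
well.

\end{document}
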